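\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title[Fluctuations of critical points]{Gaussian fluctuations for the critical points of random unitary characteristic polynomials and of the Riemann zeta-function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the zeros of $P'$ in the disc $|z|<1-L/N$, where $P$ is the characteristic polynomial of an $N\times N$ Haar unitary matrix. We prove that this number satisfies a central limit theorem, with variance of order $N/L$, whenever $1\ll L=o(N)$. This includes the microscopic scale, on which $P'/P$ is not Gaussian. On mesoscopic scales the ratio of the variance to the mean tends to $1-1/\sqrt2$. We also prove, unconditionally, a central limit theorem with the same constant for the zeros of $\zeta'$ near the critical line.
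\end{abstract}

\maketitle

\section{Introduction}

Write $\rho'=\beta'+i\gamma'$ for a non-real zero of the derivative of the Riemann zeta-function. Speiser~\cite{Spe} showed that the Riemann Hypothesis is equivalent to the absence of such zeros in $0<\beta'<1/2$. Their horizontal distribution underlies Levinson's method and is closely tied to small gaps between zeta zeros; see Levinson and Montgomery~\cite{LM}, Soundararajan~\cite{Sou}, and Radziwi{\l}{\l}~\cite{Rad}. Lester~\cite{Les2} proved that
\begin{align}\label{eq lester}
\frac1T\,\#\Big\{\rho':\ \beta'>\frac12+\delta,\ 0<\gamma'\le T\Big\}\sim\frac1{2\pi\delta}
\end{align}
for $(\log T)^{-1/3+\epsilon}\le2\delta\le(\log\log T)^{-2}$.

The random matrix model for these zeros is due to Mezzadri~\cite{Mez}. Let $U$ be drawn from the circular unitary ensemble (CUE), that is, from $U(N)$ with Haar measure. Let $z_1,\dots,z_N$ be its eigenvalues, and put
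\begin{align*}
P(z)=\prod_{j=1}^N(z-z_j),\qquad \mathcal N(L)=\#\Big\{z:\ P'(z)=0,\ |z|<1-\frac LN\Big\}.
\end{align*}
Zeros are always counted with multiplicity. Mezzadri showed that $\E\mathcal N(L)/N$ has a limit for fixed $L$, and found that this limit behaves like $1/L$ for large $L$. Due\~nez, Farmer, Froehlich, Hughes, Mezzadri and Phan~\cite{DFF} studied it for small $L$, and Simm and Wei~\cite{SW} recovered Mezzadri's formula for discs of fixed radius from moments of $P'$. These results all concern the mean. Our main theorem determines the fluctuations.

\begin{thm}\label{thm cue}
There are continuous functions $\mu,\nu:(0,\infty]\to(0,\infty)$, with
\begin{align*}
\mu(\infty)=1,\qquad \nu(\infty)=1-\frac1{\sqrt2},
\end{align*}
for which the following holds. Suppose that $L=L_N$ is bounded below by a positive constant and that $L=o(N)$. Then, as $N\to\infty$,
\begin{align*}
\E\mathcal N(L)\sim\mu(L)\frac NL,\qquad \Var\mathcal N(L)\sim\nu(L)\frac NL,
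\end{align*}
and
\begin{align*}
\frac{\mathcal N(L)-\E\mathcal N(L)}{\sqrt{\Var\mathcal N(L)}}
\end{align*}
converges in distribution to a standard normal variable.
\end{thm}

\begin{rmk}
Our starting point is the theorem of Ge~\cite{Ge} that $\frac LN\frac{P'}P(1-\frac LN)$ is asymptotically Gaussian when $L\to\infty$ and $L=o(N)$. The number $\mathcal N(L)$ is the winding number of $P'/P$ along a whole circle, which is about $N/L$ correlation lengths long, and it is a singular functional of $P'/P$. For bounded $L$ the function $P'/P$ has no Gaussian limit at all. The main new ingredient is Proposition~\ref{prop dec}. It shows, uniformly in the scale, that values of $P'/P$ at $t$ correlation lengths apart are independent up to an error of essentially $t^{-2}$, which is the size of their covariance.
\end{rmk}

\begin{rmk}
On a disc of fixed radius, $P'/P$ converges to a hyperbolic Gaussian analytic function; see Diaconis and Evans~\cite{DE}. For such functions Buckley~\cite{Buc} found the variance of the number of zeros in a large disc, and Buckley and Nishry~\cite{BN} found its limit law. Buckley and Feldheim~\cite{BF} treated the winding of stationary Gaussian processes. Thus the constant $\nu(\infty)$ comes from the Gaussian theory, which covers the case in which $N\to\infty$ first and the radius tends to $1$ afterwards. Earlier central limit theorems for nonlinear local statistics of the CUE include those of Soshnikov~\cite{Sos1} for spacings and of Aguirre, Soshnikov and Sumpter~\cite{ASS} for smooth pair statistics.
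\end{rmk}

\begin{rmk}
For finite $L$ the proof expresses $\mu(L)$ and $\nu(L)$ in terms of the sine process, but not in closed form. We do not treat the range $L\to0$.
\end{rmk}

Ge's theorem is the CUE counterpart of Lester's central limit theorem~\cite{Les1} for $\zeta'/\zeta$. It is therefore natural to ask whether Theorem~\ref{thm cue} predicts the local fluctuations around the average~\eqref{eq lester}. Our second theorem shows that it does, in part of the mesoscopic range, without any hypothesis on the zeros of zeta.

\begin{thm}\label{thm zeta}
Suppose that $\delta=\delta_T\to0$ and $\delta\ge(\log T)^{-1/100}$. Let $\tau$ be uniform on $[T,2T]$, and let $\mathcal N_\zeta$ be the number of zeros $\rho'$ with $\beta'>\frac12+\delta$ and $\tau-1<\gamma'\le\tau$. Then, as $T\to\infty$,
\begin{align*}
\sqrt{2\pi\delta}\,\Big(\mathcal N_\zeta-\frac1{2\pi\delta}\Big)
\end{align*}
converges in distribution to a normal variable with mean $0$ and variance $1-1/\sqrt2$.
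\end{thm}

With $\delta=L/N$, the mean and the variance per unit length are the same in the two theorems. We have not optimized the exponent $1/100$.

\section{Proof of Theorem~\ref{thm cue}}

By passing to subsequences we may assume that $L\to L_\infty\in(0,\infty]$. Put
\begin{align*}
r=1-\frac LN,\qquad\lambda=1-r^2,\qquad\ell=\frac{2\pi}\lambda\sim\frac{\pi N}L.
\end{align*}
We have $N\lambda\gg1$, and we may assume $r\ge1/2$. Implied constants may depend on the lower bound for $L$. Define
\begin{align}\label{eq X}
X(t)=-\lambda e^{i\lambda t}\frac{P'}P(re^{i\lambda t})=\lambda\sum_{k\ge1}r^{k-1}e^{ik\lambda t}\Tr U^{-k}.
\end{align}
This is a stationary process of period $\ell$. Write $Y=X'/i$ and $Z=(X,Y)\in\C^2=\R^4$, and set
\begin{align*}
S(g)=\int_0^\ell g(Z(t))\,dt,\qquad g_0(x,y)=\Re\frac yx,\qquad g_\eta(x,y)=g_0(x,y)\min\Big(1,\frac{|x|^2}{\eta^2}\Big).
\end{align*}
Since $g_0(Z(t))$ is the derivative of $\arg X(t)$, the argument principle gives, almost surely,
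\begin{align}\label{eq arg}
\mathcal N(L)+1=\frac1{2\pi}S(g_0).
\end{align}
For $\xi,\xi'\in\R^4$ let
\begin{align*}
\phi(\xi)=\E e^{i\xi\cdot Z(0)},\qquad\phi_t(\xi,\xi')=\E e^{i\xi\cdot Z(0)+i\xi'\cdot Z(t)},\qquad R=|\xi|+|\xi'|.
\end{align*}

The first step will also be used for zeta, so we state it in general. Consider any sequence of stationary complex processes $X$ and lengths $\ell\to\infty$, and keep the notation $Z,S,\phi,\phi_t$. Put $\ell'=\ell/2$ if the processes have period $\ell$, and $\ell'=\ell$ otherwise. We call the sequence \emph{regular} if the following conditions hold.
\begin{itemize}
\item[(A)] $X$ is analytic in $|\Im t|<1/2$, and for some $c>0$ we have $\E e^{c|X(t)|^2}\ll1$ for $|\Im t|\le1/3$.
\item[(B)] There is a constant $t_0\ge1$ such that for each $A>0$, far enough along the sequence,
\begin{gather*}
\phi_t(\xi,\xi')\ll_A(1+R)^{-A},\\
\phi_t(\xi,\xi')-\phi(\xi)\phi(\xi')\ll t^{-2}\log^2(2+|t|)\,(1+R)^{12}
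\end{gather*}
for $t_0\le|t|\le\ell'$.
\item[(C)] For each real polynomial $g$ on $\R^4$, each cumulant of $S(g)$ is $O(\ell)$.
\item[(D)] The finite-dimensional distributions of $Z$ converge to those of a process $Z_\infty=(X_\infty,Y_\infty)$.
\end{itemize}
We deduce Theorem~\ref{thm cue} from six propositions.

\begin{prop}\label{prop general}
For a regular sequence we have $\E g_0(Z(0))\to\E g_0(Z_\infty(0))$ and
\begin{align}\label{eq sigma}
\frac{\Var S(g_0)}\ell\to\sigma^2:=\lim_{\eta\to0}\int_\R\Cov\big(g_\eta(Z_\infty(0)),g_\eta(Z_\infty(t))\big)\,dt<\infty.
\end{align}
Moreover, $(S(g_0)-\E S(g_0))/\sqrt\ell$ converges in distribution to a centered normal variable of variance $\sigma^2$.
\end{prop}

The next three propositions show that the sequence~\eqref{eq X} is regular, with $t_0=1$.

\begin{prop}\label{prop dec}
For the process~\eqref{eq X} and $1\le|t|\le\ell/2$ we have
\begin{align*}
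\phi_t(\xi,\xi')-\phi(\xi)\phi(\xi')\ll t^{-2}\log^2(2+|t|)\,(1+R)^{12}.
\end{align*}
\end{prop}

\begin{prop}\label{prop decay}
For the process~\eqref{eq X}, $0<|t|\le\ell/2$, and $N$ large in terms of $A$, we have
\begin{align*}
\phi_t(\xi,\xi')\ll_A\big(1+\min(|t|,1)^5R\big)^{-A}.
\end{align*}
\end{prop}

\begin{prop}\label{prop limit}
The sequence~\eqref{eq X} satisfies {\rm(A)}, {\rm(C)} and {\rm(D)}. If $L_\infty<\infty$, then
\begin{align}\label{eq sine}
X_\infty(t)=2iL_\infty W(iL_\infty+2L_\infty t),\qquad W(s)=\frac i2+\lim_{M\to\infty}\sum_{|x_j|\le M}\frac1{s-x_j},
\end{align}
where $\{x_j\}$ is the sine process of density $1/(2\pi)$. If $L_\infty=\infty$, then $X_\infty$ is the centered Gaussian process with
\begin{align}\label{eq gauss}
\E X_\infty(t)X_\infty(0)=0,\qquad\E X_\infty(t)\overline{X_\infty(0)}=(1-it)^{-2}.
\end{align}
In both cases $Y_\infty=X_\infty'/i$.
\end{prop}

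The last two propositions concern the limiting variance.

\begin{prop}\label{prop const}
For a regular sequence with limit~\eqref{eq gauss} we have $\E g_0(Z_\infty(0))=2$ and $\sigma^2=4\pi(1-1/\sqrt2)$.
\end{prop}

\begin{prop}\label{prop pos}
For the sequence~\eqref{eq X} with $L_\infty<\infty$ we have $\sigma^2>0$.
\end{prop}

Granting these, define $\mu(L_\infty)=\frac12\E g_0(Z_\infty(0))$ and $\nu(L_\infty)=\sigma^2/(4\pi)>0$. By~\eqref{eq arg}, the quantities $\frac LN\E\mathcal N(L)$ and $\frac LN\Var\mathcal N(L)$ tend to these numbers along every admissible sequence with $L\to L_\infty$, and the central limit theorem holds. A diagonal argument then shows that $\mu$ and $\nu$ are continuous on $(0,\infty]$. Finally, $\mu(L)/L=\lim_N\E\mathcal N(L)/N$ is non-increasing in $L$ and positive for large $L$, so $\mu>0$. This proves Theorem~\ref{thm cue}.

\subsection{Proof of Proposition~\ref{prop general}}

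By (A) and Cauchy's formula, the maximum of $|X|$, $|X'|$ and $|X''|$ on a disc of radius $1/4$ with real center has bounded moments of every order.

We first turn (B) into an estimate for densities. By Fourier inversion, $Z(0)$ and $(Z(0),Z(t))$ have densities $q$ and $q_t$ whose derivatives of any fixed order are eventually bounded, for $t_0\le|t|\le\ell'$. By (A), the integral of either density over the unit ball centered at $u$ is $O_A((1+|u|)^{-A})$. Interpolation between this bound and the bound for higher derivatives gives
\begin{align}\label{eq dens}
\partial^\alpha q(u),\ \partial^\alpha q_t(u)\ll_{\alpha,A}(1+|u|)^{-A}.
\end{align}
A weighted geometric mean of the two bounds in (B) shows that $\phi_t-\phi\otimes\phi\ll_A|t|^{-7/4}(1+R)^{-A}$. Hence $\partial^\alpha(q_t-q\otimes q)\ll_\alpha|t|^{-7/4}$, and a weighted geometric mean with~\eqref{eq dens} gives
\begin{align}\label{eq mix}
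\partial^\alpha(q_t-q\otimes q)(u)\ll_{\alpha,A}|t|^{-3/2}(1+|u|)^{-A}\qquad(t_0\le|t|\le\ell').
\end{align}
By~\eqref{eq dens}, (D) and the Arzel\`a--Ascoli theorem, $q$ converges locally uniformly to a continuous, rapidly decreasing density $q_\infty$ of $Z_\infty(0)$. As $g_0$ is locally integrable, the assertion about the mean follows.

Next let $g$ be a continuous real function of polynomial growth. H\"older's inequality and~\eqref{eq mix} give
\begin{align*}
\Cov\big(g(Z(0)),g(Z(t))\big)\ll\|g(Z(0))\|_8^2\,\|q_t-q\otimes q\|_1^{3/4}\ll\|g(Z(0))\|_8^2\,(1+|t|)^{-9/8}
\end{align*}
for $t_0\le|t|\le\ell'$, and the final bound is trivial for $|t|<t_0$. By (D) and dominated convergence,
\begin{align}\label{eq varg}
\frac{\Var S(g)}\ell\to\int_\R\Cov\big(g(Z_\infty(0)),g(Z_\infty(t))\big)\,dt\ll\|g(Z_\infty(0))\|_8^2.
\end{align}
If $g$ is a polynomial, then (C) shows that $(S(g)-\E S(g))/\sqrt\ell$ has a normal limit. Polynomials are dense in $L^8(q_\infty\,du)$, because $Z_\infty(0)$ has exponential moments. Applying~\eqref{eq varg} to the difference between $g$ and a polynomial, we obtain a normal limit for every continuous $g$ of polynomial growth, and in particular for $g_\eta$.

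Put $h_\eta=g_0-g_\eta$. The remaining assertions follow on letting $\eta\to0$, once we show that
\begin{align}\label{eq sing}
\Var S(h_\eta)\ll\eta^{1/4}\ell\qquad(0<\eta\le1).
\end{align}
Let $I$ be an interval of length at most $1/8$, and let $|a|\le1$. Suppose that $|X-a|\le\eta$ somewhere in $I$, and that $|X'|\le\eta^{-1/2}$ within distance $1$ of $I$. Then $|X-a|\le2\eta$ on a part of this neighborhood of measure at least $\eta^{3/2}$. The expected measure of that part is $O(\eta^2)$, since $X(0)$ has a bounded density. Therefore
\begin{align}\label{eq min}
\Prob\big(\min_I|X-a|\le\eta\big)\ll\eta^{1/2}.
\end{align}
In particular $X-a$ almost surely has no real zeros.

We use a standard consequence of Jensen's formula \cite[\S9.4]{Tit}. Let $F$ be analytic with $|F|\le M$ on a disc centered at $s_0$. Along a zero-free segment that starts at $s_0$ and covers at most a fixed proportion less than $1$ of a radius, the change of the argument satisfies
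\begin{align}\label{eq jensen}
\Delta\arg F\ll1+\log\frac M{|F(s_0)|}.
\end{align}
Together with the bounded density of $X(0)$, this gives
\begin{align}\label{eq argmom}
\E|\Delta_I\arg(X-a)|^m\ll_m1.
\end{align}
Now $g_\eta(x,y)$ is the average of $\Re\frac y{x-a}$ over the disc $|a|\le\eta$. So $H_I=\int_Ih_\eta(Z(t))\,dt$ has a bounded fourth moment by~\eqref{eq argmom}. It vanishes unless $\min_I|X|\le\eta$, and hence $\E H_I^2\ll\eta^{1/4}$ by~\eqref{eq min}.

Divide $[0,\ell]$ into intervals of length between $1/16$ and $1/8$, measuring distances modulo $\ell$ in the periodic case. There are $O(\ell)$ pairs of intervals within distance $t_0$ of each other, and they contribute $O(\eta^{1/4}\ell)$ to the variance. Since $|h_\eta|\le|y/x|\mathbf 1_{|x|\le\eta}$, the estimate~\eqref{eq mix} shows that the other pairs contribute $O(\eta^2\ell)$. This proves~\eqref{eq sing}.

\subsection{Proof of Proposition~\ref{prop dec}}

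Let $\omega$ be the variable on the unit circle, which carries normalized arc length. For $|z|<1$ put
\begin{align*}
b_z(\omega)=\frac{\omega-z}{1-\bar z\omega},\qquad k_z(\omega)=\frac{\sqrt{1-|z|^2}}{1-\bar z\omega}.
\end{align*}
Take $z=r$ and $w=re^{i\lambda t}$. With $B_j=e^{i\lambda t}\overline{b_w(z_j)}$, a direct calculation gives
\begin{align*}
X(t)=\sum_j(r+B_j),\qquad Y(t)=\sum_j\big(r+(1+r^2)B_j+rB_j^2\big).
\end{align*}
Consequently $\xi\cdot Z(0)=\sum_jf_1(z_j)$ and $\xi'\cdot Z(t)=\sum_jf_2(z_j)$, where, up to real additive constants,
\begin{align}\label{eq f}
f_1=\Re(c_1b_z+c_2b_z^2),\qquad f_2=\Re(c_3b_w+c_4b_w^2),
\end{align}
with $|c_1|+|c_2|\asymp|\xi|$ and $|c_3|+|c_4|\asymp|\xi'|$.

Let $\Pi$ be the orthogonal projection of $L^2$ onto the span of $1,\omega,\dots,\omega^{N-1}$. For a function $a$ of modulus $1$, let
\begin{align*}
T_a=\Pi a\Pi,\qquad H_a=\Pi a(1-\Pi),\qquad D(a)=\det T_a.
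\end{align*}
Determinants and adjugates are taken on the range of $\Pi$. Heine's identity states that $\E\prod_ja(z_j)=D(a)$. Thus we have to bound $D(aa')-D(a)D(a')$, where $a=e^{if_1}$ and $a'=e^{if_2}$. As in Basor's localization theorem~\cite{Bas}, we start from
\begin{align*}
T_{aa'}=T_aT_{a'}+E,\qquad E=H_aH_{\overline{a'}}^*.
\end{align*}
We work with adjugates, since the inverses of $T_a$ and $T_{a'}$ need not be bounded.

For $0\le s\le1$ the matrix $T_aT_{a'}+sE$ is a convex combination of two contractions. Its minors, in any pair of orthonormal bases, therefore have modulus at most $1$. Choose bases in which $E$ is diagonal. The second derivative in $s$ of the determinant is then seen to be at most $\|E\|_1^2$ in modulus, where $\|\cdot\|_1$ is the trace norm. Writing $G_a=(\adj T_a)H_a$, Taylor's formula gives
\begin{align}\label{eq taylor}
|D(aa')-D(a)D(a')|\le\big|\Tr G_aG_{\overline{a'}}^*\big|+\big\|H_aH_{\overline{a'}}^*\big\|_1^2.
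\end{align}

Say that an operator is \emph{localized at $z$ with size $M$} if it is a sum $\sum_j\gamma_ju_jv_j^*$ of rank one operators, with $\sum_j|\gamma_j|\le M$ and $|u_j|,|v_j|\le|k_z|$ pointwise. This property is preserved by taking adjoints and by multiplying by functions of modulus $1$. Since $\|k_z\|_2=1$, if $A_1,A_2$ are localized at $z$ with sizes $M_1,M_2$ and $C$ is a contraction, then $A_1CA_2$ is localized at $z$ with size $M_1M_2$. If instead $A_2$ is localized at $w$, then
\begin{align}\label{eq overlap}
\|A_1A_2\|_1\le\kappa M_1M_2,\qquad|\Tr A_1A_2|\le\kappa^2M_1M_2,\qquad\text{where }\kappa=\int|k_zk_w|.
\end{align}
From $|k_z(e^{ix})|\ll\sqrt\lambda/(\lambda+|x|)$, valid for $|x|\le\pi$, we get $\kappa\ll|t|^{-1}\log(2+|t|)$.

Expand $a=\sum_{k\in\mathbb Z}a_kb_z^k$. The third derivative of $a$ with respect to $\arg b_z$ is $O((1+R)^3)$, so
\begin{align*}
M:=1+\sum_kk^2|a_k|\ll(1+R)^3.
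\end{align*}
We claim that $H_a$ is localized at $z$ with size $O(M)$.

The functions $e_n=k_zb_z^n$, $n\in\mathbb Z$, form an orthonormal basis of $L^2$, and those with $n\ge m$ span $b_z^mH^2$, where $H^2$ is the Hardy space. Let $\Pi_+$ be the projection onto $H^2$. The commutator $[\Pi_+,b_z^k]$ is a sum of $|k|$ operators $\pm e_me_n^*$ with $|m|,|n|\le|k|$. Since $\Pi=\Pi_+-\omega^N\Pi_+\omega^{-N}$, the commutator $[\Pi,b_z^k]$ is a sum of $2|k|$ operators $\pm uv^*$, where each of $u,v$ has the form $e_m$ or $\omega^Ne_m$ with $|m|\le|k|$. Next, $\omega^Ne_n\in b_z^nH^2$ is orthogonal to $e_m$ for $m<n$. Hence
\begin{align*}
\Pi e_m&=\Pi_+e_m-\sum_{0\le n\le m}\langle e_m,\omega^Ne_n\rangle\,\omega^Ne_n,\\
\Pi(\omega^Ne_m)&=\omega^N(1-\Pi_+)e_m-\sum_{m\le n<0}\langle\omega^Ne_m,e_n\rangle\,e_n.
\end{align*}
Both functions are bounded pointwise by $(|m|+2)|k_z|$. As $H_a=\Pi[\Pi,a]$, the claim follows. It applies equally to $H_{\bar a}$.

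Now multiply the identity $T_{\bar a}T_a+H_{\bar a}H_{\bar a}^*=\Pi$ on the right by $G_a$, and use $T_{\bar a}H_a=\bar aH_a-H_a^*H_a$. This gives
\begin{align*}
G_a=D(a)\big(\bar aH_a-H_a^*H_a\big)+H_{\bar a}\big(H_{\bar a}^*\adj T_a\big)H_a.
\end{align*}
The adjugate of a contraction is a contraction, so $G_a$ is localized at $z$ with size $O((1+R)^6)$. In the same way $H_{\overline{a'}}$ and $G_{\overline{a'}}$ are localized at $w$, with sizes $O((1+R)^3)$ and $O((1+R)^6)$. By~\eqref{eq overlap}, both terms in~\eqref{eq taylor} are $O(\kappa^2(1+R)^{12})$, as required.

\subsection{Proof of Proposition~\ref{prop decay}}

We keep the notation~\eqref{eq f}. By stationarity we may assume $|\xi|\ge|\xi'|$. Put $d=\min(|t|,1)$ and $\Xi=d^5R$. We may assume $\Xi\ge1$. Let $f=f_1+f_2$ and $F(x)=f(e^{ix})$, and now write $a=e^{if}$, so that $\phi_t(\xi,\xi')=D(a)$.

We first bound $F'$ from below. Since $\overline{b_z}=1/b_z$ on the circle, and similarly for $b_w$, the function $f$ is rational, and
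\begin{align*}
f'(\omega)=\frac{u(\omega)}{v(\omega)},\qquad v(\omega)=\big((\omega-z)(\omega-w)(1-\bar z\omega)(1-\bar w\omega)\big)^3,
\end{align*}
with a polynomial $u$ of degree at most $10$. Put $V=\lambda^{12}(1+|t|)^6$. The circle $\Gamma$ with center $z$ and radius $d\lambda/10$ lies in the unit disc and does not enclose $w$, and $|v|\asymp d^6V$ on it. By the residue theorem,
\begin{align*}
\frac1{2\pi i}\int_\Gamma b_z^jf'\,d\omega=-\frac j2\,\overline{c_j}\qquad(j=1,2).
\end{align*}
So there is a point $\omega_0\in\Gamma$ with $|u(\omega_0)|\gg\Xi V/\lambda$. Note that $|\omega_0-1|\le2\lambda$.

Let $1\le M\le\pi/\lambda$ and $0<\epsilon\le1$. For $|x|\le M\lambda$ we have $|v(e^{ix})|\ll M^{12}V$. If also $e^{ix}$ is at distance at least $\epsilon M\lambda$ from every root of $u$, then factoring $u$ gives $|u(\omega_0)|\ll\epsilon^{-10}|u(e^{ix})|$. Hence
\begin{align}\label{eq Fprime}
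|F'(x)|\gg\epsilon^{10}M^{-12}\,\Xi/\lambda
\end{align}
for all $|x|\le M\lambda$ outside $O(1)$ intervals of length $O(\epsilon M\lambda)$. Also $F''$ has $O(1)$ zeros in a period.

Take $M=\min(\Xi^{1/24},\pi/\lambda)$, and let $\epsilon$ be a small constant. We obtain an interval $J$ of length $\gg M\lambda$ on which $F'$ is monotone and $|F'|\gg\Xi^{1/2}/\lambda$. Let $h=\max(1/N,\,C\lambda\,\Xi^{-1/2})$ with $C$ a large constant. By the first derivative test, the mean of $e^{iF}$ over any subinterval of $J$ of length $h$ has modulus at most $1/2$. For $h\le y\le2h$ we have $|e^{iky}-1|^2\le4h\min(|k|,N)$. By Parseval's identity, the Hilbert--Schmidt norm of $H_a$ therefore satisfies
\begin{align*}
\|H_a\|_2^2=\sum_k\min(|k|,N)|\hat a(k)|^2\ge\frac1{8\pi h^2}\int_{-\pi}^\pi\int_h^{2h}\big|e^{iF(x+y)}-e^{iF(x)}\big|^2\,dy\,dx\ge\frac{|J|-2h}{8\pi h}.
\end{align*}
Since $N\lambda\gg1$, we have $|J|/h\gg\min(\Xi^{1/24},N)$. From $T_aT_a^*=\Pi-H_aH_a^*$ we conclude that
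\begin{align*}
|D(a)|^2\le\exp\big(-\|H_a\|_2^2\big)\ll\exp\big(-c\min(\Xi^{1/24},N)\big)
\end{align*}
for some $c>0$. This proves the proposition when $\Xi\le e^{\sqrt N}$.

When $\Xi>e^{\sqrt N}$, use~\eqref{eq Fprime} with $M=\pi/\lambda$ and $\epsilon=\Xi^{-1/24}$. For large $N$ it gives $|F'|\ge\Xi^{1/2}\ge2N$ outside $O(1)$ intervals of length $O(\epsilon)$. The first derivative test now gives $\hat a(k)\ll\Xi^{-1/24}$ for $|k|<N$. Thus $\|T_a\|\ll N\,\Xi^{-1/24}$, and $|D(a)|\le\Xi^{-N/25}$ for large $N$. This completes the proof.

\subsection{Proof of Proposition~\ref{prop limit}}

For a smooth real function $f$ of mean zero on the circle, one has
\begin{align*}
\E\exp\Big(\sum_jf(z_j)\Big)\le\exp\Big(\sum_{k\ge1}k|\hat f(k)|^2\Big);
\end{align*}
see Johansson~\cite{Joh}. Since $r\le e^{-\lambda/2}$ and $\lambda^2\sum_kke^{-k\lambda/3}\ll1$, applying this to real multiples of $\Re X(t)$ and $\Im X(t)$ gives (A).

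Let $k_1,\dots,k_m$ be nonzero integers, and put $|\mathbf k|=\sum|k_i|$. By Soshnikov~\cite{Sos2}, the joint cumulant of $\Tr U^{k_1},\dots,\Tr U^{k_m}$ vanishes unless $\sum k_i=0$. In that case it equals
\begin{align*}
\sum_{j=1}^m\frac{(-1)^{j-1}}j\sum_{(B_1,\dots,B_j)}\#\Big\{n\in\mathbb Z:\ 0\le n+\sum_{i\in B_1\cup\dots\cup B_s}k_i<N\text{ for }1\le s\le j\Big\},
\end{align*}
where $(B_1,\dots,B_j)$ runs over the ordered partitions of $\{1,\dots,m\}$. It is $\min(|k_1|,N)$ if $m=2$, and it vanishes if $m\ge3$ and $|\mathbf k|\le N$. Each cardinality above is $N+O(|\mathbf k|)$, and the coefficients sum to zero. So the cumulant is always $O_m(|\mathbf k|)$.

We prove (C) by counting free frequencies, as is done for pair statistics in~\cite{ASS}. Each real coordinate of $Z(t)$ has the form
\begin{align*}
\sum_{k\ne0}c(k)e^{ik\lambda t}\Tr U^{-k},\qquad c(k)\ll\lambda e^{-\lambda|k|/4}.
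\end{align*}
Consider $m$ non-constant monomials $g^{(1)},\dots,g^{(m)}$ with $n$ factors in all. Integration over a period gives a factor $\ell$ for each monomial, and forces its frequencies to sum to zero. By the Leonov--Shiryaev formula~\cite{LS}, the joint cumulant of $S(g^{(1)}),\dots,S(g^{(m)})$ is a sum over partitions of the $n$ factors into blocks, and each block contributes a cumulant of traces.

Given a partition with $b$ blocks, form the bipartite multigraph in which each factor is an edge joining its monomial to its block. Only partitions with a connected graph occur. The frequencies sum to zero at every vertex, so they are determined by those on the $n-m-b+1$ edges outside a spanning tree. A block with frequencies $\mathbf k$ contributes $O(\lambda^{-1}e^{\lambda|\mathbf k|/8})$. The partition therefore contributes
\begin{align*}
\ll\ell^m\,\lambda^n\,\lambda^{-b}\,\lambda^{-(n-m-b+1)}\ll\ell.
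\end{align*}
This proves (C).

If $L\to\infty$, we argue as Ge~\cite{Ge} does for one point. The same bounds show that joint cumulants of order at least $3$ of values of $Z$ are $O(e^{-\lambda N/16})$, which tends to $0$. Also $\E X(t)X(0)=0$ and
\begin{align*}
\E X(t)\overline{X(0)}=\lambda^2\sum_{k\ge1}\min(k,N)r^{2k-2}e^{ik\lambda t}\to\int_0^\infty\alpha e^{-\alpha+i\alpha t}\,d\alpha=(1-it)^{-2},
\end{align*}
and the same holds after differentiation in $t$. This gives (D) with the limit~\eqref{eq gauss}.

If $L_\infty<\infty$, we use the theorem of Chhaibi, Najnudel and Nikeghbali~\cite{CNN} that
\begin{align*}
\frac{P(e^{is/N})}{P(1)}\to e^{is/2}\lim_{M\to\infty}\prod_{|x_j|\le M}\Big(1-\frac s{x_j}\Big)
\end{align*}
in distribution, for the topology of locally uniform convergence. The logarithmic derivative $W_N$ of the left side then converges to $W$ in the upper half-plane. Since $X(t)=(i\lambda N/r)\,W_N(N\lambda t-iN\log r)$, we obtain (D) with the limit~\eqref{eq sine}.

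\subsection{Proof of Proposition~\ref{prop const}}

We drop the subscript $\infty$. By~\eqref{eq gauss}, $Y(0)-2X(0)$ is centered and independent of $X(0)$. Hence $\E g_0(Z(0))=2$.

We may take the limit in~\eqref{eq sigma} under the integral sign. Indeed, for $|t|\ge t_0$ the integrand is $O(|t|^{-3/2})$ uniformly in $\eta$, by~\eqref{eq mix}. For $0<|t|<t_0$, write $X(t)=(1-it)^{-2}(X(0)+sG)$, where $s\asymp|t|$ and $G$ is a standard complex Gaussian independent of $X(0)$. Each of $Y(0)$ and $Y(t)$ is a bounded multiple of $X(0)$ plus a variable of bounded variance independent of $X(0)$. Integrating over $X(0)$ first, we find
\begin{align*}
\E\left|\frac{Y(0)Y(t)}{X(0)X(t)}\right|\ll1+\big|\log|t|\big|.
\end{align*}
Thus $\sigma^2=\int_\R C(t)\,dt$, where $C(t)=\Cov(g_0(Z(0)),g_0(Z(t)))$.

The process $X$ extends to a Gaussian analytic function on $\Im t>-1/2$, and the Cauchy--Riemann equations give $g_0(Z(t))=-\partial_y\log|X(t+iy)|$ at $y=0$. The squared modulus of the correlation of $X(t+iy)$ and $X(iy')$ is
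\begin{align*}
J=\left(\frac{(1+2y)(1+2y')}{(1+y+y')^2+t^2}\right)^2.
\end{align*}
By \cite[Lemma 2.2]{NS}, the covariance of $\log|X(t+iy)|$ and $\log|X(iy')|$ is $\frac14\sum_{k\ge1}J^k/k^2$. Differentiating in $y$ and $y'$ at $0$ gives
\begin{align*}
C(t)=\frac{4t^2}{(1+t^2)^2(2+t^2)}-\frac{1-t^2}{(1+t^2)^2}\log\Big(1-\frac1{(1+t^2)^2}\Big).
\end{align*}
The fraction in front of the logarithm is the derivative of $t/(1+t^2)$. Integrating that term by parts, we obtain
\begin{align*}
\sigma^2=\int_\R\frac{4t^2+4}{(1+t^2)^2(2+t^2)}\,dt=4\pi\Big(1-\frac1{\sqrt2}\Big).
\end{align*}

\subsection{Proof of Proposition~\ref{prop pos}}

We may take $L=L_\infty$ to be fixed. We first show that
\begin{align}\label{eq q0}
\int_\C q_\infty(0,y)\,dy>0.
\end{align}
By~\eqref{eq sine}, it suffices to prove that $\liminf_{\eta\to0}\eta^{-2}\,\Prob(|W(iL)|\le\eta)>0$. We use a theorem of Bufetov~\cite{Buf}. Given the sine process outside $[-M,M]$, the number $n$ of points inside is determined, and these points have joint density proportional to $\prod_{i<j}(x_i-x_j)^2\prod_i\varrho(x_i)$, with $\varrho$ positive and continuous on $(-M,M)$.

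Fix an integer $m>L/2$. By continuity there are $0<u_1<\dots<u_m$ with
\begin{align*}
\sum_{j=1}^m\Big(\frac1{iL-u_j}+\frac1{iL+u_j}\Big)=-i\sum_{j=1}^m\frac{2L}{L^2+u_j^2}=-\frac i2.
\end{align*}
Necessarily $u_m>L$, so $(iL-u_m)^{-2}$ and $(iL+u_m)^{-2}$ are linearly independent over $\R$. Moving the two points $\pm u_m$ independently therefore changes the sum by a local diffeomorphism onto a neighborhood of $-i/2$.

As $M\to\infty$, we have $n/M\to1/\pi$ in probability, and the contribution to $W(iL)$ of the points outside $[-M,M]$ tends to $0$ in probability. Place $2m$ of the inside points at the $\pm u_j$. Place the others at distinct points with $M-1<|x|<M$, all but at most one of them in symmetric pairs. These others contribute $O(1/M)$. So if $M$ is large, then for a set of outside configurations of positive probability, a small adjustment of $\pm u_m$ makes $W(iL)=0$. At the resulting configuration the conditional density is positive, and $W(iL)$ has differential of rank two. The conditional probability of $|W(iL)|\le\eta$ is then at least a positive multiple of $\eta^2$ for small $\eta$. Fatou's lemma gives~\eqref{eq q0}.

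We now find a statistic that is correlated with $S(g_0)$. The idea is that each passage of $X$ very close to $0$ contributes about $\pm\pi$ to the winding, according to the side on which it passes. Fix a nonzero continuous function $\psi\ge0$ supported in $[1,2]$, and put
\begin{align*}
\psi_\eta(x,y)=\psi(|x|/\eta)\,g_0(x,y).
\end{align*}
We claim that, as $\eta\to0$, uniformly for large $N$,
\begin{align}\label{eq cov}
\frac{\Cov(S(\psi_\eta),S(g_0))}\ell=\int_{-\ell/2}^{\ell/2}\Cov\big(\psi_\eta(Z(0)),g_0(Z(t))\big)\,dt=\pi\,\E|\psi_\eta(Z(0))|+o(\eta).
\end{align}
This suffices. Indeed, $\E|\psi_\eta(Z(0))|$ tends to $\E|\psi_\eta(Z_\infty(0))|$, which is $\gg\eta$ for small $\eta$ by~\eqref{eq q0}. So for some fixed $\eta$ the left side of~\eqref{eq cov} is eventually bounded below by a positive constant. Since $\Var S(\psi_\eta)\ll_\eta\ell$ by~\eqref{eq varg}, the Cauchy--Schwarz inequality gives $\sigma^2>0$.

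By Proposition~\ref{prop decay}, the proof of~\eqref{eq dens} also applies for $0<|t|<1$, with the loss of a power of $|t|$. Together with~\eqref{eq mix}, this shows that for some absolute constant $C>0$,
\begin{align*}
\nabla(q_t-q\otimes q)(u)\ll\min(|t|,1)^{-C}(1+|t|)^{-3/2}(1+|u|)^{-20}\qquad(0<|t|\le\ell/2).
\end{align*}
Let $\epsilon=\eta^{1/(2C+2)}$. Since $\psi_\eta$ is odd in $x$, in computing the covariance we may subtract from $q_t-q\otimes q$ its value at $x=0$. As $|x\psi_\eta|\ll|y|\mathbf 1_{|x|\le2\eta}$, the range $|t|\ge\epsilon$ contributes $O(\eta^2\epsilon^{-C})=o(\eta)$ to the integral in~\eqref{eq cov}. The range $|t|<\epsilon$ contributes
\begin{align*}
\E\big[\psi_\eta(Z(0))\,\Theta\big]+O(\epsilon\eta),\qquad\text{where }\Theta=\Delta_{[-\epsilon,\epsilon]}\arg X.
\end{align*}

Let $\mathcal G$ be the event that $|Y(0)|\ge\epsilon^{1/2}$ and $|X''|\le\epsilon^{-1/4}$ on $[-\epsilon,\epsilon]$. By~\eqref{eq dens} and (A), the probability that $|X(0)|\le2\eta$ and $\mathcal G$ fails is $O(\eta^2\epsilon)$. All moments of $Y(0)$ and $\Theta$ are bounded, by (A) and~\eqref{eq argmom}. So H\"older's inequality shows that this event contributes $o(\eta)$ both to $\E[\psi_\eta(Z(0))\Theta]$ and to $\E|\psi_\eta(Z(0))|$.

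Suppose that $\mathcal G$ holds and $\eta\le|X(0)|\le2\eta$. Put $v=X(0)/X'(0)$, so that $|v|\le2\epsilon^{3/2}$ and $g_0(Z(0))=-\Im v/|v|^2$. On $[-\epsilon,\epsilon]$ the curve $X(t)/X'(0)$ has derivative $1+O(\epsilon^{1/4})$. Its endpoints are $\pm\epsilon(1+O(\epsilon^{1/4}))$, and it crosses the imaginary axis exactly once, at height $\Im v+O(\epsilon^{1/4}|v|)$. Therefore $\Theta=\pm\pi+O(\epsilon^{1/4})$, and the sign is that of $g_0(Z(0))$ unless $|\Im v|\ll\epsilon^{1/4}|v|$. In either case,
\begin{align*}
\psi_\eta(Z(0))\,\Theta=\pi|\psi_\eta(Z(0))|+O\big(\epsilon^{1/4}|Y(0)|/\eta\big).
\end{align*}
The error term has expectation $O(\epsilon^{1/4}\eta)$ on the event $|X(0)|\le2\eta$. This proves~\eqref{eq cov}, and with it Proposition~\ref{prop pos}.

\section{Proof of Theorem~\ref{thm zeta}}

In this section $\lambda=2\delta$, $\ell=1/\lambda$ and $F=-\zeta'/\zeta$. We compare
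\begin{align*}
\widetilde X(t)=\lambda F\Big(\frac12+\delta+i\tau-i\lambda t\Big)
\end{align*}
with the stationary process
\begin{align}\label{eq model}
X(t)=\lambda\sum_p\sum_{k\ge1}\frac{\chi(p)^k\log p}{p^{k(1/2+\delta-i\lambda t)}},
\end{align}
where the $\chi(p)$ are independent and uniform on the unit circle. The estimates in the next two propositions are uniform for $\delta\le\delta_0$, where $\delta_0$ is a small absolute constant.

\begin{prop}\label{prop model}
As $\delta\to0$, the processes~\eqref{eq model} form a regular sequence with limit~\eqref{eq gauss}, and $\E S(g_0)=2\ell+O(1)$.
\end{prop}

\begin{prop}\label{prop transfer}
Let $\delta\ge(\log T)^{-1/100}$. For any finitely many $t_j\in[0,\ell]$ and $\xi_j\in\R^2$ with $\sum_j|\xi_j|\le(\log T)^{1/5}$, we have
\begin{align*}
\E e^{i\sum_j\xi_j\cdot\widetilde X(t_j)}-\E e^{i\sum_j\xi_j\cdot X(t_j)}\ll\exp\big(-(\log T)^{1/3}\big).
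\end{align*}
Moreover, with probability $1-O(\delta)$, the function $F$ is analytic and satisfies $|F(s)|\le\ell^2$ in the region
\begin{align}\label{eq region}
\frac12+\frac\delta2\le\Re s\le10,\qquad|\Im s-\tau|\le5.
\end{align}
\end{prop}

The second proposition is a comparison of a standard kind; see Lester~\cite{Les1} and Lamzouri, Lester and Radziwi{\l}{\l}~\cite{LLR}.

We first deduce the theorem. Take equally spaced points $t_j$ covering $[0,\ell]$, with spacing $\asymp\ell^{-5}$. The vectors $(\widetilde X(t_j))$ and $(X(t_j))$ lie in $\R^d$ with $d\ll\ell^6$. Add to each of their coordinates an independent variable with characteristic function $\max(0,1-|\xi|/\ell^{11})$. All the added variables are at most $\ell^{-4}$ in modulus with probability $1-O(1/\ell)$.

Since $d\ell^{11}=o((\log T)^{1/5})$, Proposition~\ref{prop transfer} shows that the densities of the two perturbed vectors differ by $O(\ell^{11d}\exp(-(\log T)^{1/3}))$. This is still $o(1)$ after multiplication by the volume of $[-\ell,\ell]^d$, and by (A) that cube contains the second vector with probability $1-o(1)$. The total variation distance between the perturbed vectors therefore tends to $0$.

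With probability $1-o(1)$, both $X'$ and $\widetilde X'$ are $O(\ell)$ on $[0,\ell]$, by (A), the bound in~\eqref{eq region}, and Cauchy's formula. Hence $\tau$ and $\chi$ can be coupled so that $\max_{[0,\ell]}|\widetilde X-X|\ll\ell^{-4}$ with probability $1-o(1)$. By~\eqref{eq min}, $\min_{[0,\ell]}|X|>\ell^{-3}$ with probability $1-o(1)$. On these events,
\begin{align}\label{eq couple}
\Delta_{[0,\ell]}\arg\widetilde X=S(g_0)+o(1).
\end{align}

For $\Re s\ge4$ the first term of the Dirichlet series of $F$ exceeds the sum of the moduli of the others. So $\zeta'$ has no zeros there, and $\arg F$ changes by $O(1)$ on a unit vertical segment. We apply the argument principle to $F$ on the rectangle $[\frac12+\delta,4]\times[\tau-1,\tau]$. Its left side contributes~\eqref{eq couple}.

For the upper side, consider the points $s_j=\frac12+2^j\delta+i\tau$ with $j\ge0$ and $2^j\delta\le\delta_0$. Apply (B) and Proposition~\ref{prop transfer} with $2^j\delta$ in place of $\delta$. They show that the characteristic function of $2^{j+1}\delta F(s_j)$ has bounded $L^1$ norm on $|\xi|\le\ell$. Esseen's concentration inequality then gives $\Prob(|F(s_j)|\le1/\ell)\ll\ell^{-2}$. So with probability $1-o(1)$ we have $|F(s_j)|>1/\ell$ for every $j$.

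Now use~\eqref{eq jensen} on the disc with center $s_j$ and radius $\frac34\,2^j\delta$, for $j\ge1$. This disc lies in~\eqref{eq region}, so $\arg F$ changes by $O(\log\ell)$ between $s_{j-1}$ and $s_j$. The disc with center $4+i\tau$ and radius $7/2-\delta_0/4$ gives the same bound between the last $s_j$ and $4+i\tau$. The lower side is treated in the same way. Thus, with probability $1-o(1)$,
\begin{align*}
\mathcal N_\zeta=\frac1{2\pi}S(g_0)+O(\log^2\ell).
\end{align*}
Since $\ell/\pi=1/(2\pi\delta)$, Theorem~\ref{thm zeta} follows from Propositions~\ref{prop general}, \ref{prop const} and~\ref{prop model}.

\subsection{Proof of Proposition~\ref{prop model}}

The contributions of different primes to~\eqref{eq model} are independent and centered, and the series converges almost surely to an analytic function on $\Im t>-1/2$. For $|\Im t|\le1/3$ the prime $p$ contributes $O(\lambda p^{-1/2-\lambda/6}\log p)$. The squares of these bounds have sum $O(1)$, so Hoeffding's inequality gives (A).

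For real $t$ the prime $p$ contributes $O(\lambda p^{-1/2}\log p)$ to $Z(t)$. So joint cumulants of order $m\ge3$ of values of $Z$ are $O_m(\lambda^m)$. Also $\E X(t)X(0)=0$. The function $\sum_n\Lambda(n)^2n^{-s}-(s-1)^{-2}$ is analytic in a neighborhood of $\Re s\ge1$, and hence
\begin{align}\label{eq covz}
\E X(t)\overline{X(0)}=\lambda^2\sum_n\frac{\Lambda(n)^2}{n^{1+\lambda-i\lambda t}}=(1-it)^{-2}+O(\lambda^2)\qquad(|t|\le\ell).
\end{align}
The same holds after differentiation in $t$. This gives (D).

These bounds also show that a joint cumulant of $m\ge2$ coordinates of $Z$, at times $t_1,\dots,t_m\in[0,\ell]$, is
\begin{align*}
\ll_m\prod_{i=2}^m\varpi(t_i-t_1),\qquad\text{where }\varpi(t)=\frac1{1+t^2}+\lambda.
\end{align*}
The function $\varpi$ is bounded and has bounded integral over $[-\ell,\ell]$. By the Leonov--Shiryaev formula, a joint cumulant of monomials in $Z(t_1),\dots,Z(t_m)$ is at most a constant times a sum, over trees on $\{1,\dots,m\}$, of the product of $\varpi(t_i-t_j)$ over the edges. Each such product has integral $O(\ell)$ over $[0,\ell]^m$. This gives (C).

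Write $\xi\cdot Z(0)+\xi'\cdot Z(t)=\sum_pf_p$. Replacing each $f_p$ by a Gaussian of the same variance changes the characteristic function by $O(\sum_p\E|f_p|^3)=O(\lambda^3R^3)$. With~\eqref{eq covz}, this gives the second bound in (B). It also shows that $\phi$ differs from the characteristic function of $Z_\infty(0)$ by $O(\lambda^2(1+|\xi|)^3)$.

For the first bound in (B) we may assume $R\ge1$. Put $\alpha_0=\max(1,3\lambda\log R)$, and consider the primes for which $\alpha=\lambda\log p$ lies in $[\alpha_0,\alpha_0+1]$. They satisfy $p\ge R^3$, so $f_p\ll\lambda$, and hence $|\E e^{if_p}|\le\exp(-\frac14\Var f_p)$. Keeping only the term $k=1$, we have
\begin{align*}
\Var f_p\ge\frac{\alpha e^{-\alpha}}2\cdot\frac{\lambda\log p}p\,\big|A_1(\alpha)+e^{i\alpha t}A_2(\alpha)\big|^2.
\end{align*}
Here $A_1$ and $A_2$ are polynomials of degree at most $1$ whose coefficient vectors have lengths $|\xi|$ and $|\xi'|$. Let $Q$ be the integral of $|A_1|^2+|A_2|^2$ over $[\alpha_0,\alpha_0+1]$, so that $Q\gg R^2/\alpha_0^2$. The prime number theorem gives $\sum_{p\le x}(\log p)/p=\log x+\mathrm{const}+o(1)$. Since $|t|\le1/\lambda$, partial summation yields, as $\lambda\to0$,
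\begin{align*}
\sum_p\frac{\lambda\log p}p\big|A_1+e^{i\alpha t}A_2\big|^2=\int_{\alpha_0}^{\alpha_0+1}\big|A_1+e^{i\alpha t}A_2\big|^2\,d\alpha+o(Q)=\Big(1+O\Big(\frac1{|t|}\Big)+o(1)\Big)Q.
\end{align*}
If $t_0$ is large and $\delta_0$ is small, it follows that $\sum_p\Var f_p\gg e^{-\alpha_0}R^2/\alpha_0^2\gg R$ for $t_0\le|t|\le\ell$. Thus $|\phi_t|\le e^{-cR}$, and (B) holds.

Finally, apply the argument that gave~\eqref{eq mix} to the difference between $\phi$ and its limit. It gives $q(u)-q_\infty(u)\ll\lambda(1+|u|)^{-20}$. Hence $\E g_0(Z(0))=2+O(\lambda)$, and $\E S(g_0)=2\ell+O(1)$.

\subsection{Proof of Proposition~\ref{prop transfer}}

Let $y=\exp(\sqrt{\log T})$ and $F_y(s)=\sum_{n\le y}\Lambda(n)n^{-s}$. Selberg's density theorem \cite[Theorem 9.19(C)]{Tit} states that $N(\sigma,T)\ll T^{1-(\sigma-1/2)/4}\log T$ for $1/2\le\sigma\le1$. So, outside an event of probability $O(yT^{-\delta/16}\log T)$, zeta has no zeros with $\Re s>\frac12+\frac\delta4$ and $|\Im s-\tau|\le y+10$. In that case, apply Perron's formula truncated at height $y$, and move the contour to the line on which the argument of $F$ has real part $\frac12+\frac{3\delta}8$. On the new contour $F\ll\delta^{-1}\log T$. We obtain
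\begin{align}\label{eq perron}
F(s)=F_y(s)+O\big(y^{-\delta/8}\log^3T\big)
\end{align}
throughout~\eqref{eq region}. Both the exceptional probability and this error are $O(\exp(-(\log T)^{2/5}))$. So is the $L^2$ error made by truncating~\eqref{eq model} at $p^k\le y$.

The mean value theorem for Dirichlet polynomials gives $\E|F_y(s+i\tau)|^2\ll1+(\Re s-\frac12)^{-2}$ for $\Re s>\frac12$. By subharmonicity on discs of radius $\delta/4$, the maximum of $|F_y|^2$ on~\eqref{eq region} has expectation $O(\delta^{-3})$. Markov's inequality and~\eqref{eq perron} now give the second assertion.

Let $\tilde f$ and $f$ be the sums $\sum_j\xi_j\cdot\widetilde X(t_j)$ and $\sum_j\xi_j\cdot X(t_j)$, with $F$ replaced by $F_y$ and with~\eqref{eq model} truncated at $p^k\le y$. Let $K$ be the largest even integer not exceeding $\frac14\sqrt{\log T}$. The function $\tilde f$ is a linear combination of the $n^{\pm i\tau}$ with $n\le y$, and the moduli of its coefficients sum to at most $y$. The nonzero frequencies in $\tilde f^k$ have modulus $\gg y^{-k}$, and the terms of frequency zero add up to $\E f^k$. Hence
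\begin{align*}
\E\tilde f^k=\E f^k+O(y^{2k}/T)=\E f^k+O(T^{-1/2})\qquad(k\le K).
\end{align*}
By Hoeffding's inequality, for some constant $C$ and all large $T$,
\begin{align*}
\frac{\E f^K}{K!}\le\Big(\frac{C\sum_j|\xi_j|}{\sqrt K}\Big)^K\le2^{-K}.
\end{align*}
Taylor's formula gives $\E e^{i\tilde f}-\E e^{if}\ll2^{-K}+T^{-1/2}$. Together with the truncation errors, this proves the first assertion and completes the proof of Theorem~\ref{thm zeta}.

\end{document}
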